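# Minimising Clocks in Timed Automata while Satisfying a Specification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every clock makes a timed automaton more expensive to analyse, so one would like to meet a requirement with as few clocks as possible. In 1995 Laroussinie, Larsen and Weise showed how to decide whether a formula of their timed modal logic is satisfied by an automaton with a given number of clocks and a given largest constant. They left open the case in which only the number of clocks is given. We show that this problem is decidable and 2-EXPTIME-complete, both for their logic and for the full timed μ-calculus. The algorithm constructs an automaton when one exists. For a fixed specification, it is singly exponential in the number of clocks. Hence a clock-minimal automaton can be computed for every specification that some timed automaton satisfies, and in particular up to weak timed bisimilarity and simulation equivalence. The problem becomes undecidable if the bound on clocks is lifted, or if a single clock may be compared with rational constants.

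## 1 Introduction

The cost of analysing a timed automaton (TA) [2] grows exponentially with its number of clocks. Among all automata with acceptable behaviour, one therefore wants one with the fewest clocks. Acceptable may mean equivalent to a given automaton, lying between a refinement and an abstraction, or able to control an environment. It may also mean satisfying requirements for which no automaton is known yet. All of these can be written in the timed μ-calculus, which leads to the following problem.

> **Clock-bounded satisfiability.** Given a specification $\Phi$ and a number $k$, is there a timed automaton with $k$ clocks that satisfies $\Phi$?

Neither the locations nor the constants of the automaton are bounded. We prove three results.

1. The problem is in 2-EXPTIME, even with $k$ in binary, and a satisfying automaton can be constructed (Theorem 1).
2. It is 2-EXPTIME-hard for every fixed $k$, and the automaton may need doubly exponential constants (Theorem 2).
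3. It is undecidable without the bound $k$, and also for $k=1$ with rational constants (Theorem 3).

**Related work:** Daws and Yovine [10] remove inactive and duplicated clocks. Minimising clocks up to language equivalence is undecidable [13, 20].

Laroussinie, Larsen and Weise [17] introduced the logic $L_\nu$, which has greatest fixed points only. They decided its satisfiability when both the clocks and the constants of the automaton are bounded. They left open the case of a bound on clocks alone, asked about least fixed points, and conjectured undecidability when nothing is bounded. Our theorems address all three questions. Guha, Narayan and Arun-Kumar [14] study the instance of the first question in which the specification describes one timed bisimilarity class. They give a 2-EXPTIME construction on zone graphs. We obtain that bound for every specification.

The closest work in method concerns controllers for linear-time conditions. Their existence is decidable when clocks and constants are bounded [11]. Clemente, Lasota and Piórkowski [9] removed the bound on constants. They replace the unknown constant by a liveness condition, which a finite-state solution turns into a bound. We use this idea as condition (G3) below. Our setting is more general in that the automaton may be nondeterministic and the specification may demand behaviour as well as forbid it. We therefore need a description of all $k$-clock automata, up to bisimilarity, that an untimed formula can recognise. We make the clocks anonymous in this description, which saves an exponential in $k$. The controller problem then follows as a special case.

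Undecidability without resource bounds is known for TCTL [1], for timed modal logic over arbitrary timed transition systems [16], and for synthesis [5, 9, 18]. The first half of Theorem 3 is thus to be expected. We give a short direct proof that also covers rational constants and uses only the first two time units.

Section 2 defines the automata and the logic. Section 3 introduces phase graphs. Section 4 gives the algorithm and its applications, Section 5 proves the lower bounds, and Section 6 concludes.

## 2 Timed Automata and Specifications

A *timed automaton* $A=(L,Act,l_0,C,E)$ has finite sets of locations, actions, clocks and edges, and an initial location $l_0$. An edge $(l,g,a,R,l')$ has a set $R\subseteq C$ of clocks to reset and a guard $g$. The guard is a conjunction of constraints $x\bowtie c$ with $x\in C$, $c\in\mathbb N$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$. Guards on clock differences add nothing, since their truth values can be kept in the location without extra clocks [4]. Location invariants are discussed in Section 4.

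A *timed system* is a transition system over $Act\cup\mathbb R_{\ge0}$ with an initial state, in which each state $s$ has exactly one $d$-successor $s+d$ for each delay $d$. The system $T(A)$ has states $(l,w)$ with $w:C\to\mathbb R_{\ge0}$, and starts in $(l_0,0)$. Delays are given by $(l,w)+d=(l,w+d)$. An edge $(l,g,a,R,l')$ gives $(l,w)\xrightarrow{a}(l',w[R\leftarrow0])$ whenever $w\models g$.

Timed simulation and bisimulation are the usual notions on these systems. For *weak* timed bisimulation we fix a silent action $\tau$. A visible action $a$ is then matched by $\tau^*a\tau^*$ and a $\tau$ by $\tau^*$. A delay $d$ is matched by a finite sequence of $\tau$'s and delays that sum to $d$.

**Definition 1.** Formulae over a nonempty set $Y$ of *formula clocks*, disjoint from the clocks of any automaton, are given by

$$
\begin{aligned}
\varphi::={}&\mathrm{tt}\mid\mathrm{ff}\mid y\bowtie c\mid y-y'\bowtie c\mid Z\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\langle a\rangle\varphi\mid[a]\varphi\\
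&\mid y\ \mathrm{in}\ \varphi\mid\exists y.\varphi\mid\forall y.\varphi\mid\varphi\,\mathsf U\,\varphi\mid\varphi\,\mathsf R\,\varphi .
\end{aligned}
$$

They denote sets of pairs $(s,u)$, where $s$ is a state and $u:Y\to\mathbb R_{\ge0}$.

- Constraints are evaluated on $u$. The action modalities move $s$ and keep $u$.
- The operator $y\ \mathrm{in}$ sets $y$ to $0$. The quantifiers set $y$ to some, or to every, value in $[0,1]$.
- $\varphi\,\mathsf U\,\psi$ holds if, for some $d\ge0$, $\psi$ holds at $(s+d,u+d)$ and $\varphi\vee\psi$ holds at $(s+d',u+d')$ for all $d'<d$. The operator $\mathsf R$ is its dual.

We write $\langle\delta\rangle\psi=\mathrm{tt}\,\mathsf U\,\psi$ and $[\delta]\psi=\mathrm{ff}\,\mathsf R\,\psi$ for "after some delay" and "after every delay".

A *specification* $\Phi$ is a sequence of blocks of equations, with a distinguished variable. Each block is solved as a least ($=_\mu$) or greatest ($=_\nu$) fixed point, the first block being outermost. A system *satisfies* $\Phi$ if its initial state, paired with $u=0$, belongs to the distinguished variable.

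The logic $L_\nu$ is the fragment with greatest fixed points, without quantifiers, and with $\langle\delta\rangle$ and $[\delta]$ as its only time modalities. The operators $\mathsf U$ and $\mathsf R$ follow [8, 15]. We add the quantifiers in order to treat weak bisimilarity. Timed bisimilar systems satisfy the same specifications, because every operator preserves closure under bisimilarity.

Throughout, $n=|Y|$ and $K$ is the largest constant of $\Phi$. The size $|\Phi|$ includes $Act$ and counts constants in binary. We use two standard facts. The first follows by induction on blocks and approximants.

**Fact 1.** Consider two equation systems with the same pattern of blocks. If a map between their lattices preserves all joins and meets and commutes with the right-hand sides, then it sends the solution of the first to the solution of the second.

**Fact 2** ([12, 19, 21]; see [6] for the correspondence between equation systems and automata). For an equation system of size $s$ in the untimed modal μ-calculus, satisfiability over labelled transition systems is decidable in time $2^{s^{O(1)}}$. If the system is satisfiable, a finite model can be constructed in the same time.

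## 3 Phase Graphs

With unknown constants there are unboundedly many regions to consider. We therefore keep only the fractional parts of the clocks, and leave the integer parts to the nodes of a graph. We also discard the names of the clocks. Fix $k$.

**Definition 2.** A *phase* of dimension $m\le k$ is a tuple $v$ of *entries* $0\le v_1<\dots<v_m<1$. It is *sharp* if $m\ge1$ and $v_1=0$, and *open* otherwise. Its *type* consists of its dimension and this flag.

For $0\le i\le m$, the tuple $v\cdot i$ is obtained by deleting entry $i$ (nothing if $i=0$) and putting a new entry $0$ in front. The *update* $i$ is *allowed* if the result is a phase of dimension at most $k$. There is also an update $i=\bot$, always allowed, with $v\cdot\bot=v$.

At a sharp phase, only $\bot$ and $1$ are allowed. In general, the type of $v$ determines the allowed updates and the types of their results.

**Definition 3.** A *phase graph* is a finite rooted graph whose nodes carry types. The root has type $(1,\text{sharp})$, or $(0,\text{open})$ if $k=0$. The following conditions hold.

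**(G1)** An *action edge* has a label $(a,i)$, where $a\in Act$ and $i$ is allowed at the type of the source. Its target has the resulting type.

**(G2)** A node of dimension $0$ has no $\varepsilon$-edge, and every other node has exactly one. From $(m,\text{open})$ it leads to $(m,\text{sharp})$, and we say that the last entry *ticks* and becomes the first. From $(m,\text{sharp})$ it leads either to $(m,\text{open})$ or to $(m-1,\text{open})$. In the latter case the first entry is *dropped*.

An entry keeps its identity along a path, and *survives* until it is deleted or dropped.

**(G3)** On no infinite path from the root does an entry survive forever and tick infinitely often.

A phase graph $G$ defines a timed system $T(G)$. Its states are the pairs $(q,v)$ where $v$ has the type of the node $q$. The initial state is the root with its unique phase. An edge labelled $(a,i)$ from $q$ to $q'$ gives $(q,v)\xrightarrow{a}(q',v\cdot i)$.

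As time passes, all entries grow at rate one. The system stays at an open node until the last entry reaches $1$. At that instant it is at the $\varepsilon$-successor, and this entry has become a first entry $0$. A sharp node is occupied for a single instant. Immediately afterwards the system is at its $\varepsilon$-successor, without the first entry if that is dropped. Each entry ticks at most once per time unit, so every delay crosses finitely many edges.

To see why (G3) is needed, take a sharp node and an open node of dimension one on an $\varepsilon$-cycle, with an $(a,\bot)$-loop at the open node. This enables $a$ exactly at the non-integer times. No TA does so, because it cannot reset a clock while it waits. The next two lemmas show that (G3) excludes precisely what a TA cannot do.

**Lemma 1.** *For every TA $A$ with $k$ clocks there is a phase graph $G$ such that $T(G)$ and $T(A)$ are timed bisimilar.*

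*Proof.* Let $M$ be the largest constant of $A$. A node consists of a location, a type and a table. The table either marks a clock $x$ as *large*, or assigns to it an entry $e(x)$ and an integer $j(x)\in\{0,\dots,M\}$. We permit $j(x)=M$ only when the type is sharp and $e(x)=1$.

A state $(l,w)$ *matches* $(q,v)$ if $q$ has location $l$, every large clock exceeds $M$, and $w(x)=j(x)+v_{e(x)}$ for every other clock. The node $q$ then determines which guards $w$ satisfies. The root has location $l_0$ and assigns every clock to its only entry, with $j(x)=0$.

The $\varepsilon$-edges are as follows. A tick adds one to $j(x)$ for the clocks of the ticking entry. On leaving a sharp node, the clocks with $j(x)=M$ become large. The first entry is dropped if no clock then remains assigned to it.

Each edge $(l,g,a,R,l')$ whose guard holds at a node $q$ with location $l$ gives an action edge $(a,i)$ from $q$ to a node with location $l'$. If $R=\emptyset$, take $i=\bot$. Otherwise there are three cases.

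- If $q$ is sharp, take $i=1$. The clocks of the deleted entry move to the new entry and keep their integer parts.
- If $q$ is open of dimension less than $k$, take $i=0$.
- If $q$ is open of dimension $k$, the clocks outside $R$ use at most $k-1$ entries. Let $i$ be an entry that they do not use.

In all three cases, the clocks of $R$ are assigned to the new entry with $j(x)=0$.

Matching is preserved by delays and by corresponding action steps, so it is a bisimulation. No clock is ever added to an existing entry, and each tick increases the integer parts of that entry's clocks. An entry therefore ticks at most $M+1$ times, which gives (G3). ∎

**Lemma 2.** *From a phase graph $G$ with $N$ nodes one can construct a TA with $k$ clocks and constants at most $N+1$ that is timed bisimilar to $T(G)$. This takes time polynomial in $|G|$ and $((k+1)(N+1))^k$.*

*Proof.* On a path from the root, an entry ticks at most $N$ times. Otherwise two of its ticks leave the same node. Both times it is the last entry of that node, so the cycle between the two ticks can be repeated forever with the entry surviving. This contradicts (G3).

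Let $C$ be a set of $k$ clocks. *Annotate* a node by naming its entries with distinct clocks, and by giving each name $x$ in use a count $c(x)$. Annotations are carried along edges. A surviving entry keeps its name, and a tick adds one to its count. A new entry receives the first name not used by a surviving entry, with count $0$. The entry of the root is treated as new. The reachable annotated nodes have counts at most $N$, and they are the locations of our TA.

Let $\lambda_0$ be a location, and let $\lambda_0,\lambda_1,\dots$ be its maximal $\varepsilon$-path. This path is finite, since on an infinite $\varepsilon$-path some entry would survive and tick infinitely often. For each $\lambda_h$, with counts $c$, define the guard $g_h$ as the conjunction of:

- $x=c(x)$, if $\lambda_h$ is sharp and $x$ names its first entry;
- $c(x)<x<c(x)+1$, for every other name in use at $\lambda_h$;
- $x>c'$, for every name $x$ dropped earlier on this path with count $c'$.

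For each action edge $(a,i)$ from $\lambda_h$ to $\lambda'$, add the edge $(\lambda_0,g_h,a,R,\lambda')$. Here $R$ consists of the name of the new entry, and is empty if $i=\bot$.

The guards $g_h$ are mutually exclusive. Indeed, at each $\varepsilon$-edge the interval allowed for some clock moves strictly to the right, and it never moves back.

Say that $w:C\to\mathbb R_{\ge0}$ *fits* $(\lambda,v)$ if $w(x)=c(x)+v_e$ whenever $x$ names entry $e$ of $\lambda$. Write $q_h$ for the node underlying $\lambda_h$. Suppose that $w$ fits $(\lambda_0,v)$ and that $(q_0,v)+d=(q_h,v')$. By induction on $h$, the valuation $w+d$ fits $(\lambda_h,v')$ and satisfies $g_h$. So the edges enabled at $(\lambda_0,w+d)$ are exactly the copies of the action edges of $\lambda_h$. After such an edge, the valuation fits $(\lambda',v'\cdot i)$.

Relating $(\lambda_0,w+d)$ to $(q_0,v)+d$, for all such $\lambda_0,w,v$ and $d$, therefore gives a bisimulation. It relates the initial states. ∎

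## 4 Clock Minimisation

Fix $\Phi$ and $k$. We construct an untimed equation system that describes the phase graphs $G$ with $T(G)\models\Phi$.

**Stage 1: Replacing delays by discrete steps.** Consider pairs $(v,u)$ of a phase and a valuation of $Y$. Two pairs lie in the same *region* if:

- their phases have the same dimension;
- the numbers $0,v_1,\dots,v_m$ and the fractional parts of all $u(y)$ are ordered in the same way, ties included;
- they satisfy the same constraints $y\bowtie c$ with $c\le K+1$, and $y-y'\bowtie c$ with $c\le K$.

The entries are already sorted, so an ordering is fixed by inserting $n$ numbers into a list of length at most $k+1$. The number of regions is therefore at most
$$\rho=(k+K+n+1)^{O(n^2)}.$$

The region $r$ of $(v,u)$ determines the following, in time polynomial in $\rho$:

1. the type of $v$ and the truth of the constraints of $\Phi$;
2. the region $r\cdot i$ of $(v\cdot i,u)$, and the region obtained by removing the first entry;
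3. the region $r^+$ that is entered next as time passes, with entries wrapping round at $1$;
4. the region of $(v,u[y\leftarrow0])$, and the set of regions of $(v,u[y\leftarrow t])$ for $t\in[0,1]$.

The first three items are the usual properties of regions [2]. For the fourth, match $t\in\{0,1\}$ by itself, and any other $t$ by a number placed in the same way among the other fractional parts. If another formula clock is at most $K+1$, its difference with $t$ is classified by integer parts and this ordering. Otherwise the difference exceeds $K$.

A *position* of $G$ is a pair $(q,r)$ whose components have the same type. If $r^+$ has the same type as $r$, put $\mathrm{next}(q,r)=(q,r^+)$. Otherwise put $\mathrm{next}(q,r)=(q',r')$. Here $q'$ is the $\varepsilon$-successor of $q$, and $r'$ is $r^+$ with the first entry removed if that edge drops it.

Let $\Phi^\circ$ be $\Phi$ interpreted over positions. An edge $(a,i)$ from $q$ to $q'$ gives an $a$-step from $(q,r)$ to $(q',r\cdot i)$. Constraints, resets and quantifiers act on the region. The time modalities become
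$$
\varphi\,\mathsf U\,\psi=\mu X.\,\psi\vee(\varphi\wedge\mathrm{next}\,X),\qquad
\varphi\,\mathsf R\,\psi=\nu X.\,\psi\wedge(\varphi\vee\mathrm{next}\,X).
$$

**Lemma 3.** *$T(G)$ satisfies $\Phi$ if and only if $\Phi^\circ$ holds at the initial position of $G$.*

*Proof.* Let $\pi$ map $((q,v),u)$ to the position consisting of $q$ and the region of $(v,u)$. The map $\pi^{-1}$ preserves all unions and intersections. By items 1, 2 and 4, it commutes with every operator other than $\mathsf U$ and $\mathsf R$.

Fix $(s,u)$. As $d$ increases, $\pi(s+d,u+d)$ runs through the iterates of $\mathrm{next}$, staying at the $j$-th iterate on a nonempty interval $J_j$. These intervals cover $\mathbb R_{\ge0}$, because only finitely many changes occur in bounded time.

Let $S_1,S_2$ be sets of positions. Suppose that a delay in $J_j$ witnesses $\pi^{-1}(S_1)\,\mathsf U\,\pi^{-1}(S_2)$. Then the first iterate in $S_2$ has index at most $j$, and all iterates before it lie in $S_1$. Conversely, suppose that the $j$-th iterate lies in $S_2$ and all earlier ones lie in $S_1$. Then any delay in $J_j$ is a witness. So $\pi^{-1}$ commutes with $\mathsf U$, and by duality with $\mathsf R$. Fact 1 completes the proof. ∎

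**Stage 2: Moving regions into the variables.** Name the subformulae of $\Phi^\circ$ in the usual way, so that each right-hand side is a constant, a constraint, or one operator applied to variables. Then replace each variable $Z$ by variables $Z_r$, one for each region, in the same block. Their equations are as follows.

| Equation for $Z$ | Equation for $Z_r$ |
|---|---|
| a constant or a constraint | its truth value in $r$ |
| $Z'\wedge Z''$, $\;Z'\vee Z''$ | $Z'_r\wedge Z''_r$, $\;Z'_r\vee Z''_r$ |
| $\langle a\rangle Z'$ | $\bigvee_i\langle a,i\rangle Z'_{r\cdot i}$, over allowed $i$ |
| $[a]Z'$ | $\bigwedge_i[a,i]Z'_{r\cdot i}$, over allowed $i$ |
| $y\ \mathrm{in}\ Z'$ | $Z'_{r'}$, for the region $r'$ after the reset |
| $\exists y.Z'$, $\;\forall y.Z'$ | $\bigvee_{r'}Z'_{r'}$, $\;\bigwedge_{r'}Z'_{r'}$, over the regions of item 4 |
| $\mathrm{next}\,Z'$, if $r^+$ has the type of $r$ | $Z'_{r^+}$ |
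| $\mathrm{next}\,Z'$, otherwise | $[\varepsilon]\bigwedge_{r'}(\mathrm{type}_{r'}\to Z'_{r'})$ |

In the last row, $r'$ ranges over $r^+$ and, if $r$ has sharp type, over $r^+$ without its first entry. The proposition $\mathrm{type}_{r'}$ says that the current node has the type of $r'$.

Call this system $\Phi^\sharp$. Its distinguished variable is that of $\Phi$, indexed by the initial region. It is an untimed system over the edge labels $(a,i)$ and $\varepsilon$, of size polynomial in $|\Phi|$ and $\rho$.

**Lemma 4.** *A phase graph $G$ satisfies $\Phi^\sharp$ at its root if and only if $T(G)$ satisfies $\Phi$.*

*Proof.* Map a family $(S_r)_r$ of sets of nodes to the set of positions $(q,r)$ with $q\in S_r$. This map preserves all unions and intersections. By (G1) and (G2), it commutes with each row of the table. Now apply Fact 1 and Lemma 3. ∎

**Stage 3: Describing phase graphs.** We write an untimed system $\Psi$ of size polynomial in $k$ and $|Act|$. It requires the root to have its prescribed type. At every reachable node it requires that:

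- the node has exactly one type;
- all outgoing edges have labels and target types permitted by (G1) and (G2);
- $\langle\varepsilon\rangle\mathrm{tt}$ holds if the dimension is positive;
- $F_e$ holds for every entry $e$ of the node.

The variables $F_e$, for $1\le e\le k$, form an outer block $F_e=_\mu H_e$. The variables $H_e$ form an inner $\nu$-block, whose equations say:

> For each outgoing edge on which entry $e$ survives and becomes entry $e'$, the target satisfies $F_{e'}$ if the entry ticks on that edge, and $H_{e'}$ otherwise.

Survival, ticking and the index $e'$ depend only on the label of the edge and the types of its ends. So these equations can be written with boxes and type propositions. The variable $F_e$ holds exactly when there is no path on which entry $e$ survives forever and ticks infinitely often. Thus $\Psi$ expresses all of Definition 3, apart from finiteness and the uniqueness of $\varepsilon$-edges.

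**Lemma 5.** *If a TA with $k$ clocks satisfies $\Phi$, then $\Phi^\sharp\wedge\Psi$ is satisfiable. Every finite model of $\Phi^\sharp\wedge\Psi$ contains a phase graph $G$ with $T(G)\models\Phi$.*

*Proof.* The first statement follows from Lemmas 1 and 4.

For the second, delete all but one $\varepsilon$-edge at every node that has any, and keep the reachable part. The truth of $\langle\varepsilon\rangle\mathrm{tt}$ is unchanged. Everywhere else in $\Phi^\sharp\wedge\Psi$, the label $\varepsilon$ occurs only in boxes. Deleting edges can only enlarge the set defined by a box, and all operators are monotone. So the result is still a model. It is a phase graph, and Lemma 4 applies. ∎

**Stage 4: Extracting the automaton.** Apply Fact 2 to $\Phi^\sharp\wedge\Psi$, whose size $s$ is polynomial in $|\Phi|$ and $\rho$. If it is unsatisfiable, no $k$-clock TA satisfies $\Phi$. Otherwise Lemma 5 gives a phase graph with $2^{s^{O(1)}}$ nodes, and Lemma 2 turns it into a TA satisfying $\Phi$. Since $k\le s$, this last step also takes time $2^{s^{O(1)}}$. We have proved the following.

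**Theorem 1.** *Clock-bounded satisfiability is decidable in time*
$$\exp\!\big(|\Phi|^{O(1)}\,(k+K+n+1)^{O(n^2)}\big).$$
*When the answer is positive, a satisfying TA with $k$ clocks is constructed within this time, and its constants obey the same bound.*

*In particular, the problem is in 2-EXPTIME with $k$ and all constants in binary. It is in EXPTIME if the number of formula clocks is fixed and $k$ and the constants are in unary.*

If some TA satisfies $\Phi$, trying $k=0,1,2,\dots$ now produces one with the least number of clocks.

Location invariants, given as conjunctions of upper bounds, require only small changes. A node of positive dimension may be marked *final*, in which case it has no $\varepsilon$-edge and time cannot pass beyond it. In Lemma 1, omit edges into nodes that violate an invariant. In Lemma 2, an $\varepsilon$-path ending in a final node gives its location an invariant. This is $x\le c(x)$ for the first entry of that node if it is sharp, and $x<c(x)+1$ for its last entry if it is open. Where the next position is missing, $\mathrm{next}\,X$ is false inside $\mathsf U$ and true inside $\mathsf R$.

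**Applications.** A *controller* over inputs $I$ and outputs $O$ is a deterministic TA over $I\times O$ that answers each input, at any time, with exactly one output.

**Corollary 1.** *Given a TA $A$, one can construct in 2-EXPTIME a TA $B$ with the least number of clocks subject to any one of the following conditions:*

*(a) $B$ is timed bisimilar to $A$;*

*(b) $B$ simulates $A$ and is simulated by $A'$, for a given TA $A'$ that simulates $A$ (the case $A'=A$ is simulation equivalence);*

*(c) $B$ is weakly timed bisimilar to $A$.*

*Moreover:*

*(d) given $k$ and a timed Büchi automaton $\mathcal N$ over $I\times O$, it is decidable in 2-EXPTIME whether some $k$-clock controller has no infinite behaviour accepted by $\mathcal N$.*

*Proof.* We use characteristic formulae, as in [17]. The clocks of $A$ serve as formula clocks, and $(s,u)\in X_l$ is read as "$s$ is related to the state $(l,u)$ of $A$". For a family $X=(X_l)_l$, put
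$$
\mathrm{step}^a_l(X)=\bigvee_{(l,g,a,R,l')\in E}(g\wedge R\ \mathrm{in}\ X_{l'}),\qquad
\mathrm{must}_l(X)=\bigwedge_{(l,g,a,R,l')\in E}(\neg g\vee\langle a\rangle R\ \mathrm{in}\ X_{l'}).
$$
The equations $Z_l=_\nu[\delta]Z_l\wedge\mathrm{must}_l(Z)$ say that the model simulates $A$. The equations $Z_l=_\nu[\delta]Z_l\wedge\bigwedge_a[a]\mathrm{step}^a_l(Z)$ say that $A$ simulates the model. Conjoining the right-hand sides expresses (a). Conjoining the first system for $A$ with the second for $A'$ expresses (b).

For (c) it suffices to match delays $d\le1$, since longer delays can be cut into pieces and the answers concatenated. Let $\mathrm{must}'$ be $\mathrm{must}$ with each $\langle a\rangle$ replaced by its weak version, which is definable from $\mu X.\,\psi\vee\langle\tau\rangle X$. With one more clock $z$, take
$$
\begin{aligned}
Z_l&=_\nu\mathrm{must}'_l(Z)\wedge\textstyle\bigwedge_a[a]P^a_l\wedge\forall z.Q_l\wedge\forall z.Q'_l,\\
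P^\tau_l&=_\mu Z_l\vee\mathrm{step}^\tau_l(P^\tau),\\
P^a_l&=_\mu\mathrm{step}^a_l(P^\tau)\vee\mathrm{step}^\tau_l(P^a)\qquad(a\ne\tau),\\
Q_l&=_\mu(z=1\wedge Z_l)\vee\langle\delta\rangle Q_l\vee\langle\tau\rangle Q_l,\\
Q'_l&=_\mu(z=1\wedge Z_l)\vee\langle\delta\rangle Q'_l\vee\mathrm{step}^\tau_l(Q').
\end{aligned}
$$
The variable $P^a_l$ says that $A$ has a weak $a$-step to a related state. When $z=1-d$, the variable $Q_l$ says that the model weakly matches a delay $d$ of $A$, and $Q'_l$ says the converse. No approximant of $Z_l$ depends on $z$. Hence $Z$ is the largest weak timed bisimulation.

In (a)–(c), the automaton $A$ is itself a model. So we need only try values of $k$ up to its number of clocks.

For (d), require that every input has some output enabled at every reachable state. For the locations $l$ of $\mathcal N$, add the equations
$$Z_l=[\delta]\bigwedge_{(l,g,a,R,l')}(\neg g\vee[a]\,R\ \mathrm{in}\ Z_{l'}).$$
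Accepting locations form an outer $\mu$-block and the others an inner $\nu$-block. These equations say that no behaviour has an accepting run, so every suitable controller is a model.

Conversely, take a phase graph that is a model, and keep one action edge for each node and each input. The first requirement still holds, and so do the equations, which use only boxes. The guards $g_h$ in Lemma 2 are mutually exclusive, so that lemma produces a controller. ∎

Part (d) is the problem shown decidable in [9], where $\mathcal N$ may also have silent edges. Part (a) is the problem of [14], and our proof is independent of that construction. We note that its renaming stage can overestimate the optimum. An automaton with two active clocks in each location is said there to need three. Two always suffice, once the locations record which clock holds which active value.

## 5 Optimality

Our first reduction counts steps with a binary constant, in the manner of [3].

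**Theorem 2.**

*(i) For every fixed $k\ge0$, clock-bounded satisfiability is 2-EXPTIME-hard, already for $L_\nu$ with two formula clocks.*

*(ii) There are $L_\nu$ specifications $\Phi_h$ of size polynomial in $h$ that have a one-clock model, such that every TA satisfying $\Phi_h$ has a constant at least $2^{2^h}$.*

*Proof.* (i) Fix an alternating Turing machine that halts on every branch, uses exponential space, and accepts a 2-EXPTIME-hard language [7]. We may assume that branching steps have two alternatives and change only the state. We also let accepting configurations repeat forever.

Write a computation as a word $\#C_0\#C_1\#\cdots$ over an alphabet $\Gamma$, with positions numbered from $0$. Each block $\#C_j$ has the same exponential length $W\ge3$. For $i\ge1$, the letter at position $i+W$ is governed by the letters $a,b,c$ at positions $i-1,i,i+1$. We describe this by a positive Boolean formula $\beta_{abc}$ over $\Gamma$:

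- a disjunction of two letters, if $b$ carries an existential state;
- a conjunction of two letters, if $b$ carries a universal state;
- $\mathrm{ff}$, if $b$ carries the rejecting state;
- a single letter otherwise.

This defines a finite safety game on windows of $W+1$ letters. The existential player can avoid $\mathrm{ff}$ forever exactly when the machine accepts.

A *step* is a delay of one time unit followed by a letter. Put
$$
\langle\gamma\rangle_1\psi=y\ \mathrm{in}\ \langle\delta\rangle(y=1\wedge\langle\gamma\rangle\psi),\qquad
[\gamma]_1\psi=y\ \mathrm{in}\ [\delta](y\ne1\vee[\gamma]\psi),
$$
and $\Box\psi=\bigwedge_{\gamma\in\Gamma}[\gamma]_1\psi$. Let $\hat\beta_{abc}$ be $\beta_{abc}$ with each letter $\gamma$ replaced by $\langle\gamma\rangle_1\mathrm{tt}$. Define
$$
\begin{aligned}
\mathit{Inv}&=_\nu\Box\mathit{Inv}\wedge\textstyle\bigwedge_{a,b,c}[a]_1[b]_1[c]_1\,z\ \mathrm{in}\ \mathit{Wait}_{abc},\\
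\mathit{Wait}_{abc}&=_\nu\Box\mathit{Wait}_{abc}\wedge(z\ne W-2\vee\hat\beta_{abc}),\\
\mathit{Fill}&=_\nu(z<W\wedge\langle\mathrm{blank}\rangle_1\mathit{Fill})\vee(z=W\wedge\langle\#\rangle_1\mathrm{tt}).
\end{aligned}
$$
Let $\mathit{Init}=\langle\gamma_0\rangle_1\cdots\langle\gamma_j\rangle_1\mathit{Fill}$, where $\gamma_0\cdots\gamma_j$ is the non-blank prefix of $\#C_0$. The specification $\mathit{Init}\wedge\mathit{Inv}$ has polynomial size.

In any model, $\mathit{Init}$ gives a sequence of steps spelling $\#C_0\#$. After every continuation of it, $\mathit{Inv}$ ensures that the letters offered satisfy the formula $\beta_{abc}$ of the current window. The existential player therefore wins by following the model.

Conversely, a positional winning strategy gives a model without clocks. Its locations are the proper prefixes of $\#C_0\#$ and the windows reachable under the strategy. It has an unguarded edge for each move consistent with the strategy.

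(ii) Apply the same construction to a deterministic machine that counts in binary on $2^h$ cells and then accepts. Suppose that the first letter carrying the accepting state is the $J$-th letter, so that $J\ge2^{2^h}$.

Add a formula clock $p$, and redefine
$$\langle\gamma\rangle_1\psi=y\ \mathrm{in}\ \langle\delta\rangle\big(p=1\wedge p\ \mathrm{in}\ \langle\delta\rangle(y=1\wedge\langle\gamma\rangle\psi)\big),$$
with $[\gamma]_1$ as its dual. Let $\Gamma_{\rm acc}$ be the set of letters carrying the accepting state, and let $e\notin\Gamma$ be a new action. Put
$$
\mathit{End}=_\nu\bigwedge_{\gamma\in\Gamma\setminus\Gamma_{\rm acc}}[\gamma]_1\mathit{End}\ \wedge\bigwedge_{\gamma\in\Gamma_{\rm acc}}[\gamma]_1\langle\delta\rangle\big(p=1\wedge\langle e\rangle\mathrm{tt}\wedge[\delta](p=1\vee[e]\mathrm{ff})\big),
$$
$$\Phi_h=\langle\delta\rangle\big(0<p<1\wedge z\ \mathrm{in}\ (\mathit{Init}\wedge\mathit{Inv}\wedge\mathit{End})\big).$$

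A model performs the first $J$ letters at times $\theta+1,\dots,\theta+J$, for some $0<\theta<1$. Meanwhile $p$ is reset at the integer times. In the state reached, $e$ is enabled at time $J+1$ and at no later time. So at time $J+1$ some clock equals a constant of the automaton. Any clock reset along the way has a non-integer value at that time. This clock was therefore never reset, and the constant is $J+1$.

For a one-clock model, take the clock-free model from (i). Add a clock $x$ that is never reset, and an $e$-loop guarded by $x=J+1$ at every location. ∎

**Theorem 3.** *The following problems are undecidable for $L_\nu$ specifications with three formula clocks:*

*(i) satisfiability by a TA, with or without the restriction that its constants are at most $1$;*

*(ii) satisfiability by a one-clock TA with rational constants.*

*Proof.* Let $\Gamma$ be a finite alphabet, let $\Sigma=\Gamma\cup\{\#\}$ with $\#\notin\Gamma$, and let $f:\Sigma^2\to\Gamma$. Define rows $a^j_1\cdots a^j_j$, starting from the empty row $0$, by
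$$a^j_0=a^j_{j+1}=\#,\qquad a^{j+1}_i=f(a^j_{i-1},a^j_i)\quad(1\le i\le j+1).$$
It is undecidable whether a given letter $H\in\Gamma$ occurs in some row. Indeed, two rows can simulate one step of a Turing machine started on a blank tape. The first pairs up neighbouring cells, and the second computes each new cell from two overlapping pairs.

Use the actions $\Sigma\cup\{\mathit{go}\}$, and put
$$\mathrm{only}(y,a)=\langle\delta\rangle\Big(y=1\wedge\langle a\rangle\mathrm{tt}\wedge\bigwedge_{b\in\Sigma\setminus\{a\}}[b]\mathrm{ff}\Big).$$
The specification is $\mathit{Left}\wedge\mathit{Grow}$, where $p$ is never reset and
$$
\begin{aligned}
\mathit{Left}=_\nu{}&\mathrm{only}(p,\#)\wedge[\delta][\mathit{go}]\mathit{Left},\\
\mathit{Cell}_b=_\nu{}&\mathrm{only}(z,b)\wedge[\delta]\big(y\le1\vee z\ge1\vee\textstyle\bigwedge_{c\in\Sigma}[c]\mathrm{ff}\big)\\
&\wedge\textstyle\bigvee_{a\in\Sigma}\big(\mathrm{only}(y,a)\wedge[\delta][\mathit{go}]\mathit{Cell}_{f(a,b)}\big),\\
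\mathit{Grow}=_\nu{}&\langle\delta\rangle(p>1\wedge y\le1\wedge\langle H\rangle\mathrm{tt})\\
&\vee\textstyle\bigvee_{a\in\Sigma}\Big(\mathrm{only}(y,a)\wedge\langle\delta\rangle\big(y>0\wedge p<1\wedge\langle\mathit{go}\rangle(z\ \mathrm{in}\ \mathit{Cell}_{f(a,\#)}\wedge y\ \mathrm{in}\ \mathit{Grow})\big)\Big).
\end{aligned}
$$

Suppose first that $H$ occurs in no row, and that some TA satisfies the specification. We construct times $0=t_0<t_1<\cdots<1$ and states $s_j$, reached by performing $\mathit{go}$ at $t_1,\dots,t_j$. At $s_j$ the following will hold:

- $\mathit{Left}$;
- $\mathit{Grow}$, with $y$ last reset at $t_j$;
- $\mathit{Cell}_{a^j_i}$, with $y$ and $z$ last reset at $t_{i-1}$ and $t_i$, for each $1\le i\le j$.

The initial state serves as $s_0$. Given $s_j$, these formulae show that waiting until time $t_i+1$ enables the letter $a^j_i$ and no other, for $0\le i\le j$. They also show that no letter is enabled strictly between consecutive such times.

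Since $H$ is not in row $j$, the first disjunct of $\mathit{Grow}$ fails. The second therefore holds, with $a=a^j_j$. It supplies $t_{j+1}$, the state $s_{j+1}$, and the formula for the new cell. For an old cell $i$, the disjunction in $\mathit{Cell}_{a^j_i}$ must hold with $a=a^j_{i-1}$. This gives $\mathit{Cell}_{a^{j+1}_i}$ at $s_{j+1}$, and completes the induction.

From a fixed state, the delays at which one edge is enabled form an interval. So $s_j$ needs at least $j+1$ edges. This holds for every $j$, which is impossible, whatever the number of clocks and even with real constants.

Now suppose that $H$ occurs in row $J$. Take locations $l_0,\dots,l_J$, a sink without outgoing edges, and clocks $x_0,\dots,x_J$. For $j<J$, add a $\mathit{go}$-edge from $l_j$ to $l_{j+1}$ with guard $x_j>0\wedge x_0<1$, which resets $x_{j+1}$. For $0\le i\le j\le J$, add an $a^j_i$-edge from $l_j$ to the sink with guard $x_i=1$.

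The three assertions above, taken over all runs of $\mathit{go}$-steps, form a post-fixed point of the equations. At $l_J$, the formula $\mathit{Grow}$ holds by its first disjunct. So this TA is a model, and its constants are at most $1$.

For a one-clock model, use a clock $x$ that is never reset. Guard the $\mathit{go}$-edge from $l_j$ by $x=(j+1)/(J+1)$, and the $a^j_i$-edge by $x=1+i/(J+1)$. ∎

By Theorems 1 and 3, no computable function of $|\Phi|$ bounds the least number of clocks of a satisfiable specification.

## 6 Conclusion

We have shown that the number of clocks is the only resource that must be bounded for satisfiability over timed automata with integer constants to be decidable. This settles the question left open in [17], for $L_\nu$ and for its extension with least fixed points. The problem is 2-EXPTIME-complete, and the doubly exponential bound on constants is necessary. Lifting the bound on clocks, or the restriction to integer constants, makes it undecidable.

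Clock minimisation therefore needs no separate algorithm for each notion of correctness. It suffices to write the notion as a specification. The specifications in Corollary 1 have a special form, and we do not claim that the general bound is tight for them. Their exact complexity for weak bisimilarity and for simulation is not determined here.
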